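\documentclass[12pt,leqno]{amsart}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{theorem}
\newcommand{\N}{\mathbb{N}}

\title[Rado Path Decompositions from the Jump]{Rado Path Decompositions
  from the Jump: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $c:[\N]^2\to r$ be a coloring with finitely many colors. By an
\emph{$i$-path} we mean a finite or infinite list $a_0,a_1,\dots$ of
distinct natural numbers in which each two consecutive entries form a
pair of color $i$. Lists with fewer than two entries are $i$-paths for
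every $i$.

\begin{definition}
  A \emph{path decomposition} for $c$ consists of an $i$-path $P_i$
  for each $i<r$, such that these paths partition $\N$. It is
  $\Delta^c_2$ if each $P_i$, viewed as a function on an initial
  segment of $\N$, is partial computable in the jump $c'$.
\end{definition}

Rado \cite{Rado} proved that a path decomposition always exists.
Cholak, Igusa, Patey, Soskova and Turetsky \cite{CIPST} asked how hard
it is to compute one. Their main result is the following bound, which
they also showed to be optimal.

\begin{theorem}[{\cite[Theorem~4.2]{CIPST}}]\label{main}
  Every coloring $c:[\N]^2\to 2$ has a $\Delta^c_2$ path
  decomposition. So the halting set computes a path decomposition for
  each computable $2$-coloring.
\end{theorem}

In Section~\ref{sec:two} we derive this theorem from two short lemmas.
That section is the whole proof, and it uses no outside result beyond
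the fact that $\Sigma^c_2$ sets are c.e.\ in $c'$. The idea is to cover
$\N$ by well connected $\Pi^c_2$ sets, one for each color, and to let
them overlap. The oracle $c'$ may be unable to tell which of the sets
contains a given number. It can, however, enumerate the numbers that lie
in just one of them, and we use those numbers as the ends of our paths.

The remaining sections are not needed for Theorem~\ref{main}. In
Section~\ref{sec:uniform} we read off from our proof a refinement which
takes a separate argument in \cite{CIPST}. In Section~\ref{sec:r} we
show that one more lemma extends the theorem to any number of colors.
This was left open in \cite{CIPST}, and we know of no earlier solution.
Section~\ref{sec:halting} gives a proof of the matching lower bound
without a priority construction. Section~\ref{sec:logic} answers the
three questions posed at the end of \cite{CIPST}.

Our notation follows \cite{CIPST}. In particular,
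$N(x,i)=\{y\ne x : c(\{x,y\})=i\}$, and we write $\Sigma^c_2$ and
$\Pi^c_2$ for $\Sigma^0_2$ and $\Pi^0_2$ relative to $c$.

\subsection{Earlier work}

The proof of Theorem~\ref{main} in \cite{CIPST} iterates the finite
argument of Gerencs\'er and Gy\'arf\'as \cite{GG}, in which the end of
one path may be moved to the other. To make the paths converge, it
introduces strong switches, proves an order preservation lemma and a
stability lemma for them, and gives different constructions according to
whether strong switches remain available. Here there is a single greedy
construction, and no number is ever moved.

Our combinatorial ingredients are known. The greedy covering of
infinitely linked sets by paths, and the ultrafilter partition of $\N$
into such sets, are Lemmas~2.3 and~2.2 of Elekes, Soukup, Soukup and
Szentmikl\'ossy \cite{ESSS}. The separation argument of
Lemma~\ref{separate} was used by DeBiasio and McKenney \cite{DM} in
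their work on the density of monochromatic paths. What we add is the
effective use of overlapping covers in Lemma~\ref{greedy}, and the
existence of such covers for all $r$ in Lemma~\ref{cover}.

\section{$2$-colorings}\label{sec:two}

\begin{definition}
  A set $A\subseteq\N$ is \emph{$i$-linked} if, for all distinct
  $x,y\in A$ and every finite $F\subseteq\N\setminus\{x,y\}$, some
  $i$-path from $x$ to $y$ misses $F$. The path is allowed to leave $A$.
\end{definition}

\subsection{The construction}

It costs nothing to state the first lemma for $r$ colors.

\begin{lemma}\label{greedy}
  Let $c:[\N]^2\to r$. Suppose that $\N=A_0\cup\dots\cup A_{r-1}$, where
  each $A_i$ is $i$-linked and $\Pi^c_2$. Then $c$ has a $\Delta^c_2$
  path decomposition.
\end{lemma}

\begin{proof}
  Fix a minimal set $I$ of colors such that
  $E=\N\setminus\bigcup_{i\in I}A_i$ is finite. For $i\in I$ let
  \[
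    S_i=\N\setminus\Bigl(E\cup\bigcup_{j\in I\setminus\{i\}}A_j\Bigr).
  \]
  Then $S_i\subseteq A_i$, and $S_i$ is infinite by the minimality of
  $I$. It is $\Sigma^c_2$, so $c'$ can enumerate it.

  We grow disjoint finite paths $P_i$, initially empty. A number is
  \emph{unused} if it is not yet on any of them. Since $A_i$ is
  $i$-linked, we always have:
  \begin{itemize}
  \item[$(*)$] If $P_i$ is empty or ends in $A_i$, and $x\in A_i$ is
    unused, then $P_i$ can be extended by unused numbers so as to end
    at $x$.
  \end{itemize}
  For each $i\notin I$ in turn, apply $(*)$ until all of $E\cap A_i$ is
  used. Now all of $E$ is used. Start each $P_i$ with $i\in I$ at an
  unused member of $S_i$. So far we have fixed a finite amount of
  information.

  At each further stage, let $x$ be the least unused number. Search,
  using $c'$, for an $i\in I$ and an extension of $P_i$ by unused
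  numbers which passes through $x$ and ends in $S_i$. Adopt the first
  one found; thus every $P_i$ with $i\in I$ still ends in $S_i$. The
  search halts: as $x\notin E$, we have $x\in A_i$ for some $i\in I$,
  and by $(*)$ we can extend this $P_i$ first to $x$ and then to an
  unused member of $S_i$.

  The paths grow only at their ends and every number is eventually used,
  so their limits form a $\Delta^c_2$ path decomposition.
\end{proof}

\subsection{The cover}

Now fix $c:[\N]^2\to2$, and for $i<2$ let
\[
  D_i=\{x : N(x,i)\text{ is infinite}\}.
\]
These two sets are $\Pi^c_2$, and their union is $\N$.

\begin{lemma}\label{separate}
  If $D_{1-i}$ is not $(1-i)$-linked, then $D_i$ is cofinite and
  $i$-linked.
\end{lemma}

\begin{proof}
  By symmetry take $i=1$. Let $x,y$ and $F$ witness that $D_0$ is not
  $0$-linked. Let $U$ be the set of numbers that can be reached from $x$
  by a $0$-path missing $F$, and let $V=\N\setminus(F\cup U)$. Both sets
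  are infinite, since $N(x,0)\setminus F\subseteq U$ and
  $N(y,0)\setminus F\subseteq V$. Every pair with one member in $U$ and
  one in $V$ has color $1$. So $D_1$ contains the cofinite set
  $U\cup V$.

  Each member of $D_1$ has infinitely many neighbors of color $1$ in
  $U\cup V$. Any two members of $U\cup V$ are either joined in color
  $1$, or have infinitely many common neighbors of color $1$. So any two
  members of $D_1$ can be joined by a $1$-path whose interior misses a
  given finite set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  If $D_0$ is $0$-linked and $D_1$ is $1$-linked, apply
  Lemma~\ref{greedy} to these two sets. Otherwise, by
  Lemma~\ref{separate}, some $D_i$ is cofinite and $i$-linked. Its
  complement is finite, hence $\Pi^c_2$. The complement is also
  $(1-i)$-linked, because each of its members is joined in color $1-i$
  to almost every number. Apply Lemma~\ref{greedy} with $A_i=D_i$ and
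  $A_{1-i}=\N\setminus D_i$.
\end{proof}

\section{Uniformity}\label{sec:uniform}

Some nonuniformity in Theorem~\ref{main} is unavoidable: by
\cite[Theorem~5.7]{CIPST}, an index for a $\Delta^0_2$ path
decomposition cannot be computed from an index for the coloring. It is
also shown there that one procedure handles all but the easiest
colorings. This can be read off from Section~\ref{sec:two}.

\begin{theorem}[{\cite[Theorem~5.2]{CIPST}}]
  There is a single procedure with oracle $c'$ such that, for every
  $c:[\N]^2\to2$, either the procedure produces a path decomposition for
  $c$, or $c$ has a $c$-computable path decomposition with one path
  finite.
\end{theorem}

\begin{proof}
  The procedure runs the construction of Lemma~\ref{greedy} with
  $I=\{0,1\}$, $E=\emptyset$ and $S_i=\N\setminus D_{1-i}$. If neither
  $D_0$ nor $D_1$ is cofinite, then each $D_i$ is $i$-linked by
  Lemma~\ref{separate}, and $I$ is minimal. So the procedure succeeds.

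  Otherwise some $D_i$ is both cofinite and $i$-linked. This is
  immediate if both sets are linked in their colors, and follows from
  Lemma~\ref{separate} if not. Run the construction with $A_i=D_i$,
  $A_{1-i}=\N\setminus D_i$ and $I=\{i\}$. Then $P_{1-i}$ is finite, and
  since $S_i=D_i$ is cofinite, the searches need only $c$.
\end{proof}

\section{$r$-colorings}\label{sec:r}

\begin{theorem}\label{general}
  For every finite $r$, every coloring $c:[\N]^2\to r$ has a
  $\Delta^c_2$ path decomposition.
\end{theorem}

Fix $c$. By Lemma~\ref{greedy}, it is enough to prove the following.

\begin{lemma}\label{cover}
  There are $\Pi^c_2$ sets $A_0,\dots,A_{r-1}$ with union $\N$ such that
  each $A_i$ is $i$-linked.
\end{lemma}

\begin{proof}
  Call a function $d:\N\to r$, or a finite string $d\in r^{<\N}$,
  \emph{linked} if $d^{-1}(i)$ is $i$-linked for all $i<r$. A linked
  function exists: take a non-principal ultrafilter, and let $d(x)$ be
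  the $i$ for which $N(x,i)$ belongs to it. Two numbers with value $i$
  then have infinitely many common neighbors of color $i$.

  Call a string $\sigma$ \emph{extendible} if it is an initial segment
  of a linked function on $\N$. For such $\sigma$ let
  \[
    L_i(\sigma)=\{x : d(x)=i\text{ for some linked }d:\N\to r
    \text{ extending }\sigma\}.
  \]
  Being linked is a $\Pi^c_2$ property of strings, and a function is
  linked exactly when all of its initial segments are. By K\"onig's
  Lemma, $x\in L_i(\sigma)$ if and only if, for every
  $n>\max(x,|\sigma|)$, one of the finitely many strings $\tau\in r^n$
  with $\tau\supseteq\sigma$ and $\tau(x)=i$ is linked. Hence
  $L_i(\sigma)$ is $\Pi^c_2$.

  Choose an extendible $\sigma$ for which
  \[
    J=\{i<r : L_i(\sigma)\text{ is $i$-linked}\}
  \]
  has the largest possible size. If $\tau\supseteq\sigma$ is extendible,
  then $L_i(\tau)\subseteq L_i(\sigma)$. So $L_i(\tau)$ is $i$-linked
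  for all $i\in J$, and therefore for no $i\notin J$.

  We claim that $X=\N\setminus\bigcup_{i\in J}L_i(\sigma)$ is finite. If
  not, take a non-principal ultrafilter $\mathcal U$ containing $X$. Let
  $M_i$ be the union of all $i$-linked sets in $\mathcal U$. Any two of
  these sets have infinite intersection, so we can join a member of one
  to a member of the other, avoiding a given finite set, by way of a
  number in the intersection. Thus $M_i$ is $i$-linked.

  It follows that $L_i(\tau)\not\subseteq M_i$ whenever $i\notin J$ and
  $\tau\supseteq\sigma$ is extendible. In other words, $\tau$ has an
  extendible extension which gives the value $i$ to some number outside
  $M_i$. Starting from $\sigma$, make such an extension for each
  $i\notin J$ in turn, and extend the result to a linked function $d$.
  Some class $d^{-1}(i)$ belongs to $\mathcal U$. This class is
  contained in $M_i$, so $i\in J$. But then it is contained in
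  $L_i(\sigma)$ and is disjoint from $X\in\mathcal U$. This
  contradiction proves the claim.

  Finally, fix any linked function $d$ extending $\sigma$. For $i\in J$
  let $A_i=L_i(\sigma)$, and for $i\notin J$ let $A_i$ be the finite set
  $X\cap d^{-1}(i)$. Each $A_i$ is $i$-linked and $\Pi^c_2$. Since $d$
  takes no value in $J$ on $X$, these sets cover $\N$.
\end{proof}

\section{Coding the halting set}\label{sec:halting}

We include the lower bound for completeness. As in \cite{CIPST}, we use
long intervals to force one path to be infinite. Dekker's true stages
\cite{Dekker} take the place of the movable markers used there. Recall
that $c$ is \emph{stable} when $\lim_y c(\{x,y\})$ exists for all $x$.

\begin{theorem}[{\cite[Theorem~3.1]{CIPST}}]\label{halting}
  Some computable stable $2$-coloring has only path decompositions that
  compute the halting set $K$.
\end{theorem}

\begin{proof}
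  Let $f$ be a computable injection with range $K$. Call $s$ \emph{true}
  if $f(u)\ge f(s)$ for all $u\ge s$. There are infinitely many true
  stages, since $f$ attains a minimum on each tail of $\N$. Any infinite
  list of them computes $K$: given $e$, find a true $s$ with $f(s)>e$,
  and check whether $e=f(u)$ for some $u<s$.

  Divide $\N$ into the blocks $B_s=[3^s-1,\,3^{s+1}-1)$. For distinct
  $x\in B_s$ and $y\in B_t$ with $s\le t$, color $\{x,y\}$ BLUE if
  $f(u)\ge f(s)$ for all $u\in[s,t]$, and RED otherwise. This coloring
  is computable and stable. Fix a path decomposition for it.

  Suppose $s$ is true. A member of $B_s$ on the RED path is either first
  on that path, or comes directly after one of the $3^s-1$ numbers below
  $B_s$. So the RED path contains at most $3^s$ of the $2\cdot3^s$
  members of $B_s$. Hence the BLUE path is infinite.

  Given $n$, let $x$ be the least number that occurs on the BLUE path at
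  a position $\ge n$. The decomposition computes $x$, since it can
  locate each number below the $n$th entry of the BLUE path. Say
  $x\in B_s$. If $s$ is not true, let $t>s$ be least with $f(t)<f(s)$.
  Then $f(u)>f(t)$ for all $u\in[s,t)$, so every pair joining
  $B_s\cup\dots\cup B_{t-1}$ to a later block is RED. After $x$, the
  BLUE path never goes below $x$, so it stays in this finite union,
  which is impossible. Thus $s$ is true. As $n$ grows so does $s$, and
  we obtain an infinite list of true stages.
\end{proof}

\section{Corollaries in Mathematical Logic}\label{sec:logic}

\begin{corollary}
  Let $r\ge2$. A set $Z$ computes a path decomposition for every
  computable $r$-coloring if and only if $Z\ge_T K$.
\end{corollary}

\begin{proof}
  One direction is Theorem~\ref{general}. For the other, regard the
  coloring of Theorem~\ref{halting} as an $r$-coloring. Each of the
  $r-2$ additional paths has at most one entry. So the BLUE path still
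  meets $B_s$ for all large true $s$, and the rest of that proof is
  unchanged.
\end{proof}

This settles Questions~7.1--7.3 of \cite{CIPST}. Every $3$-coloring $c$
has a $\Delta^c_2$ path decomposition. No computable $3$-coloring has
only path decompositions of PA degree over $0'$, since $0'$ computes one
of them and is not PA over itself. Both answers stay the same for every
larger number of colors.

\end{document}
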